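\documentclass{amsart}

\usepackage{slashed}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bg{\mathbf{g}}
\def\bd{\mathbf{D}}
\def\bR{\mathbf{R}}
\def\bT{\mathbf{T}}
\def\Lb{\underline{L}}
\def\chih{\hat{\chi}}
\def\chib{\underline{\chi}}
\def\chibh{\hat{\underline{\chi}}}
\def\zb{\underline{\zeta}}
\def\bb{\underline{\beta}}
\def\sn{\slashed{\nabla}}
\def\spi{\slashed{\pi}}
\def\les{\lesssim}
\def\p{\partial}
\def\SS{\mathbb{S}^2}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\sA{\mathsf{A}}
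\def\sB{\mathsf{B}}
\def\sR{\mathsf{R}}
\def\Err{\mathrm{Err}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Null cones with deformation tensor in $L^p$]
{On Ricci coefficients of time foliated null cones with deformation tensor in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the expansion and the shear of a time foliated null cone in a vacuum spacetime by the $L^2$ norms of the three curvature components $\alpha,\rho,\sigma$, provided the deformation tensor of the foliation is small in $L^p$ for some $p>3$. This removes one derivative and two curvature components from the hypotheses of a theorem of Q.~Wang. Examples show that the range $p>3$ is optimal and that none of the three components can be left out. In particular, the curvature flux alone does not control the expansion.
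\end{abstract}

\maketitle

\section{\bf Introduction}

Let $(\mathbf M,\bg)$ be a smooth $(3+1)$-dimensional vacuum spacetime with connection $\bd$ and curvature $\bR$. Let $t$ be a time function whose level sets $\Sigma_t$ have future unit normal $\bT$ and connection $\nabla$. The lapse and the second fundamental form are
$$
n=(-\bg(\bd t,\bd t))^{-1/2},\qquad k(X,Y)=-\bg(\bd_X\bT,Y).
$$
Together, $k$ and $\nabla\log n$ make up the deformation tensor of $\bT$.

\subsection{Main result}

Fix a point $o$ with $t(o)=0$. The future null geodesics from $o$ are labelled by $\omega\in\SS$. Their affine parameter $s$ and velocity $L$ are normalized by $s=0$ and $\bg(L,\bT)=-1$ at $o$. They sweep out a cone $\cH=\bigcup_{0<t\le t_*}S_t$, where $S_t=\cH\cap\Sigma_t$ and $t_*\le1$. As in \cite{W}, we suppose that $\omega$ parametrizes each $S_t$ diffeomorphically. We write $\gamma$, $\sn$, $r$ for the metric, the connection and the area radius of $S_t$, and $g_0$ for the round metric of $\SS$. The null lapse $a$ is given by $a^{-1}=-\bg(L,\bT)$, so that $a(o)=1$ and $ds/dt=an$ on each generator.

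Let $\Lb$ be the null normal of $S_t$ with $\bg(L,\Lb)=-2$, and let $e_1,e_2$ be an orthonormal frame of $S_t$. The Ricci coefficients and curvature components are defined by
\begin{gather*}
\bd_AL=\chi_{AB}e_B-\zeta_AL,\qquad \bd_A\Lb=\chib_{AB}e_B+\zeta_A\Lb,\qquad \bd_L\Lb=2\zb_Ae_A,\\
\alpha_{AB}=\bR(L,e_A,L,e_B),\quad \beta_A=\tfrac12\bR(e_A,L,\Lb,L),\quad \bb_A=\tfrac12\bR(e_A,\Lb,\Lb,L),\\
\rho=\tfrac14\bR(\Lb,L,\Lb,L),\qquad \sigma=\tfrac14{}^\star\bR(\Lb,L,\Lb,L).
\end{gather*}
A hat denotes the traceless part, and $V:=\tr\chi-\frac2s$. The symbol $\spi$ stands for the list of all components of $k$ and $\nabla\log n$, regarded as tensors tangent to $S_t$. Norms on $\cH$ are taken with the measure $an\,dt\,d\mu_\gamma$. We set
\begin{gather*}
\cN_1(F)=\|\sn_LF\|_{L^2(\cH)}+\|\sn F\|_{L^2(\cH)}+\|r^{-1}F\|_{L^2(\cH)},\\
\cR=\|(\alpha,\beta,\rho,\sigma,\bb)\|_{L^2(\cH)},\qquad
\cQ=\|(\alpha,\rho,\sigma)\|_{L^2(\cH)},\qquad
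\cP=\|\spi\|_{L^p(\cH)}.
\end{gather*}
Thus $\cR$ is the usual curvature flux.

Q.~Wang proved in \cite[Theorem 1.1]{W} that if $t_*=1$, $n$ is bounded above and below, and
\begin{equation}\label{wang}
\cR+\cN_1(\spi)\le\cR_0
\end{equation}
with $\cR_0$ small, then $|a-1|\le\frac12$ and
\begin{equation}\label{wang2}
\|V\|_{L^\infty(\cH)}+\sup_\omega\int\big(|\chih|^2+|\zeta|^2+|\zb|^2+|La|^2\big)\,ds\les\cR_0^2 .
\end{equation}
That theorem also contains $L^2$ and Besov bounds for first derivatives of $\chi$ and $\zeta$. Its central assertion is the bound for $V$, which prevents conjugate points. We obtain this bound with no derivative of $\spi$ and no assumption on $\beta$ or $\bb$.

\begin{theorem}[{\bf Main Theorem}]\label{main}
Let $3<p\le\infty$ and $C_0\ge1$. There is $\varepsilon_0>0$ with the following property. If $C_0^{-1}\le n\le C_0$ on $\cH$ and
\begin{equation}\label{hyp}
\cQ+\cP\le\varepsilon_0,
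\end{equation}
then
\begin{align}
&\Big\|\tr\chi-\frac2s\Big\|_{L^\infty(\cH)}+\sup_\omega\int|\chih|^2\,ds\les\cQ^2,\label{m1}\\
&\|a-1\|_{L^\infty(\cH)}\les\cQ+\cP,\label{m2}\\
&\cN_1(\chih)+\|\beta\|_{L^2(\cH)}+\sup_{\cH}|s^{-2}\gamma-g_0|_{g_0}\les\cQ,\label{m3}\\
&\big\|\sup_t s|\sn V|\big\|_{L^2(\SS)}\les\cQ^2.\label{m4}
\end{align}
The number $\varepsilon_0$ and the implicit constants depend only on $p$ and $C_0$.
\end{theorem}

Condition \eqref{wang} implies \eqref{hyp} with $p=6$; see Section \ref{s:cor}. Note also that $\cP$ is absent from the right sides of \eqref{m1}, \eqref{m3} and \eqref{m4}.

Since $V$ does not depend on the foliation, one might hope to drop the hypothesis on $\spi$ altogether. This is impossible, and neither part of \eqref{hyp} can be weakened in the obvious ways.

\begin{theorem}\label{sharp}
In each of the following cases there is a sequence of cones in smooth vacuum spacetimes, with $t_*=1$ and $n=1$ on $\cH$, that behaves as stated.
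\begin{enumerate}
\item[(i)] For $1\le p<3$: $\cR+\cP\to0$ and $\|V\|_{L^\infty}\to\infty$.
\item[(ii)] For $p=3$: $\cR=0$, $\cP\to0$ and $\inf a\le\frac14$.
\item[(iii)] For $3<p<6$ and any one of $\alpha,\rho,\sigma$: the other two and $\beta$ tend to $0$ in $L^2(\cH)$, $\cP\to0$, and $\|V\|_{L^\infty}\to\infty$. If the omitted component is $\alpha$, then also $\bb\to0$ in $L^2(\cH)$.
\end{enumerate}
\end{theorem}

So the conclusion of Theorem \ref{main} holds exactly for $p>3$. We do not decide whether \eqref{m1} by itself survives at $p=3$, or whether it holds with two-sided bounds on $a$ in place of the hypothesis on $\spi$. In our examples for (i), $a$ has no uniform positive lower bound.

\subsection{Application}

Passing from $(\bg,t)$ to $(\lambda^{-2}\bg,\lambda^{-1}t)$ multiplies $\cQ$ by $\lambda^{1/2}$ and $\cP$ by $\lambda^{1-3/p}$. Hence, if $\cQ+\cP\le K$ with $K$ arbitrary, Theorem \ref{main} applies after rescaling to the part $t\le c(K,p,C_0)$ of the cone. The proof needs only that $\cH$ be immersed, and \eqref{m3} is uniform in $t_*$. It therefore gives a lower bound for the radius of conjugacy, which is what the breakdown criteria of \cite{KR2,W1} take from estimates of this type.

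The quantities $\zb$ and $La$ in \eqref{wang2} are combinations of components of $\spi$, so \eqref{hyp} cannot bound their traces on generators. If Wang's hypothesis on $\spi$ is kept, all her conclusions follow from the smaller flux.

\begin{corollary}\label{cor}
Suppose that $C_0^{-1}\le n\le C_0$ on $\cH$ and that $\cQ+\cN_1(\spi)$ is sufficiently small. Then $\cR\les\cQ+\cN_1(\spi)$. In particular, \cite[Theorem 1.1]{W} remains true in its entirety when $\cR$ is replaced by $\cQ$ in \eqref{wang}.
\end{corollary}

\subsection{Comparison to earlier work}

The control of $\tr\chi$ by the curvature flux is due to Klainerman and Rodnianski \cite{KR1,KR4,KRs}, for the geodesic foliation. Wang \cite{W0} included the vertex. Shao \cite{Sh} simplified the product and elliptic estimates. Alexakis and Shao \cite{AS} treated infinite cones, which they renormalize to cylinders, and Czimek and Graf \cite{CG} treated the canonical foliation. Time foliations are studied in \cite{KR2,Pa,Sh2} under hypotheses on sup norms of the deformation tensor, and in \cite{W} under \eqref{wang}. All these works assume the full flux. Alexakis and Shao remark that the smallness of $\alpha$ appears to be necessary, and Theorem \ref{sharp}(iii) confirms this in the present setting.

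Our argument rests on the observation of \cite{KR1} that, by the Bianchi and Codazzi equations, $\sn\chih$ is the $L$-derivative of an $H^1$ tensor plus a better term. It differs from the earlier ones in three respects.

(1) We use neither Besov spaces nor Littlewood--Paley theory. A tensor is measured by integrating it along the generators against test functions and taking the Lorentz norm $L^{2,1}(\SS)$ of the result. The norm so defined is stable under singular integrals and under multiplication by the rough metric. We can therefore work with the Hodge operators of the round sphere, which commute with transport.

(2) We need no trace estimate for $\zeta$ or $\zb$. In \cite{W} these are proved together with the one for $\chih$, and they use $\bb$ and $\cN_1(\spi)$.

(3) The bound for $\beta$ is derived from those for $\alpha$ and $(\rho,\sigma)$, by an integration by parts.

\subsection{Organization of the paper}

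Section \ref{s:pre} transfers the structure equations to a half cylinder and states the bootstrap assumptions. Section \ref{s:trace} contains the harmonic analysis. Error terms are estimated in Section \ref{s:err}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s:main}, and Theorem \ref{sharp} in Section \ref{s:ex}.

\section{\bf Preliminaries}\label{s:pre}

\subsection{Structure equations}

We regard $\chi,\chib,\alpha$ as endomorphisms and $\zeta,\zb,\beta$ as 1-forms. The following equations hold for any foliation of $\cH$; see \cite{CK,KR1} or \cite[Sections 2.3, 2.4]{CG}:
\begin{align}
\sn_L\chi+\chi^2&=-\alpha,\label{s1}\\
\sn_L\zeta+\chi\cdot\zeta&=\chi\cdot\zb-\beta,\label{s2}\\
\dv\chih&=\tfrac12\sn\tr\chi+\tfrac12\tr\chi\,\zeta-\chih\cdot\zeta-\beta,\label{s3}\\
L\rho+\tfrac32\tr\chi\,\rho&=\dv\beta-\tfrac12\chibh\cdot\alpha+(\zeta+2\zb)\cdot\beta,\label{s4}\\
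L\sigma+\tfrac32\tr\chi\,\sigma&=-\curl\beta+\tfrac12\chibh\wedge\alpha-(\zeta+2\zb)\wedge\beta.\label{s5}
\end{align}
Let $N=aL-\bT$ be the outer unit normal of $S_t$ in $\Sigma_t$. For a time foliation we have in addition \cite[Section 1.1]{W}
\begin{equation}\label{s6}
\begin{aligned}
\zeta_A&=\sn_A\log a+k_{AN},&\zb_A&=\sn_A\log n-k_{AN},\\
La&=\nabla_N\log n-k_{NN},&\chib_{AB}&=-a^2\chi_{AB}-2ak_{AB}.
\end{aligned}
\end{equation}

\subsection{Notations and bootstrap assumptions}

Put $\tau=\log t$ and identify $\cH$ with $\cC=(-\infty,\tau_*]\times\SS$. A tensor tangent to the leaves becomes a $\tau$-dependent tensor on $\SS$. We write $\p=\p_\tau$, $d$ for the differential on $\SS$, and $D,\dv_0,\curl_0$ for the operators of $g_0$. Unless $\cH$ or $\gamma$ is indicated, norms refer to $g_0$ and $d\tau\,d\omega$; the exception is $|\spi|$, which is always measured with $\gamma$. In a mixed norm the left space is the outer one. Tensors on $\SS\subset\mathbb R^3$ are identified with their Cartesian components when convenient.

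Define
\begin{gather*}
b=\p\log s=\frac{an\,t}{s},\qquad \theta=\frac{t^{3/2}}{s},\qquad g=s^{-2}\gamma=g_0+h,\qquad J=\frac{d\mu_g}{d\mu_{g_0}},\\
u=t^{-3/2}s^2\big(\chi-s^{-1}I\big),\qquad y=\tr u,\qquad \xi=t^{-3/2}s\,(\zeta-d\log s),\\
\sA=t^{-3/2}bs^3\alpha,\qquad \sB=t^{-3/2}bs^2\beta,\qquad \sR=t^{-3/2}s^3J\,(\rho,\sigma).
\end{gather*}
Call a field on $\cC$ \emph{admissible} if it is smooth and it and all its derivatives are $O(e^{\tau/2})$. Call it a \emph{multiplier} if it is smooth and it and all its derivatives are bounded. Because the exponential map is smooth, $s/t$, $a$, $g$ and $\Lb$ are smooth functions of $(t,\omega)\in[0,t_*]\times\SS$. At $t=0$ we have $s/t=n(o)$, $a=1$ and $g=g_0$. Consequently $b$ and $t/s$ are multipliers, and $h,d\log s,\zeta,\zb$ are $t$ times smooth fields. Also $u,\xi,\sA,\sB,\sR$ are admissible; for $u$, see \eqref{r1} below. All norms that we absorb are therefore finite.

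For $\lambda\ge0$ let
$$
\cJ_\lambda F(\tau)=\int_{-\infty}^\tau e^{-\lambda(\tau-\tau')}F(\tau')\,d\tau',\qquad \cJ=\cJ_{3/2},\qquad \cL=\p+\tfrac32 .
$$
On admissible fields $\cJ$ is the inverse of $\cL$. We use the norms
\begin{align*}
\|w\|_W&=\|w\|_{H^1(\cC)}+\|w\|_{L^\infty_\omega L^2_\tau},\\
\|\phi\|_M&=\|\phi\|_{L^\infty}+\|D\phi\|_{L^2_\omega L^\infty_\tau}+\|\p\phi\|_{L^3+L^\infty},
\end{align*}
and the embeddings $H^1(\cC)\subset L^q(\cC)$ for $2\le q\le6$. By translation invariance, constants in such inequalities do not depend on $\tau_*$.

We may assume $3<p\le6$. Indeed, if $p>6$ we run the argument with $p=6$; under (BA) below $\cH$ has bounded volume, so $\|\spi\|_{L^6(\cH)}\les\cP$. Set
$$
\kappa=1-\frac3p\in\Big(0,\frac12\Big],\qquad \frac1{q_0}=\frac1p+\frac12,\qquad \frac1{q_1}=\frac1p+\frac16 ,
$$
so that $1<q_0<2<q_1$. The bootstrap assumptions are
\begin{equation}\tag{BA}
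\begin{gathered}
|a-1|\le\tfrac12,\\
\|h\|_{L^\infty}+\|Dh\|_{L^2_\omega L^\infty_\tau}+\|u\|_W+\|t^{-\kappa}(\zeta,d\log s)\|_{L^p}\le\Delta_0 .
\end{gathered}
\end{equation}
Here $\Delta_0$ is a small constant, $\varepsilon_0\le\Delta_0$, and implicit constants are independent of $\Delta_0$. Under (BA) we have $s\approx r\approx t$, $b\approx1$ and $g\approx g_0$. The measure of $\cH$ is then comparable to $t^3d\tau\,d\omega$, and
\begin{equation}\label{conv}
\|\sA\|_{L^2}+\|\sR\|_{L^2}\approx\cQ,\qquad \|\sB\|_{L^2}\approx\|\beta\|_{L^2(\cH)},\qquad \big\|t^{1-\kappa}|\spi|\big\|_{L^p}\les\cP .
\end{equation}

\subsection{Renormalized equations}

Let
$$
\Pi=|\zeta|+|\zb|+|d\log s|+s|\chibh|+t^{1/2}|u| .
$$

\begin{lemma}
Under \textup{(BA)},
\begin{align}
\p h&=2b\theta\,g\,u,\label{r1}\\
\cL u&=-b\theta u^2-\sA,\label{r2}\\
\p\,d\log s&=db=b(\theta\xi+\zb),\label{r3}\\
\cL\xi&=-\sB+b\,u\cdot\zb,\label{r4}\\
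b\dv_g\hat u&=\tfrac12b\,dy+b\xi-\sB+O(\Pi|u|),\label{r5}\\
\cL\sR&=(J\dv_g\sB,-J\curl_g\sB)+O\big(\Pi(|\sA|+|\sB|+|\sR|)\big).\label{r6}
\end{align}
\end{lemma}

\begin{proof}
We have $\p=bsL$ on scalars, $\p\gamma=2bs\,\gamma\chi$, $\p\chi=bs\sn_L\chi$, and $\p F=bs(\sn_LF+\chi\cdot F)$ for a 1-form $F$. The formula for $\p\gamma$ gives \eqref{r1}. Equation \eqref{s1} can be written $\sn_L(s^2\chi-sI)=-(s\chi-I)^2-s^2\alpha$, which is \eqref{r2}. By \eqref{s6}, $d\log b=\zeta+\zb-d\log s$, which is \eqref{r3}. Subtracting \eqref{r3} from \eqref{s2} gives
$$
\p(\zeta-d\log s)=-b(\zeta-d\log s)+b(s\chi-I)\cdot\zb-bs\beta,
$$
and hence \eqref{r4}.

For \eqref{r5}, multiply \eqref{s3} by $t^{-3/2}bs^2$. Then use the conformal invariance $s^2\dv\chih=\dv_g(s^2\chih)$ and the identity
$$
s^2(d\tr\chi+\tr\chi\,\zeta)=d(s^2V)+s^2V(\zeta-2d\log s)+2s(\zeta-d\log s).
$$
Finally, \eqref{s4} gives
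$$
\p(s\rho\,d\mu_\gamma)=\Big[\dv(bs^2\beta)+bs^2\Big((\zb-d\log s)\cdot\beta-\tfrac12\chibh\cdot\alpha-\tfrac12V\rho\Big)\Big]d\mu_\gamma ,
$$
and \eqref{s5} gives the analogous identity for $\sigma$. For a 1-form $F$, the 2-forms $\dv F\,d\mu$ and $\curl F\,d\mu$ are conformally invariant. Since $sV=\theta y$, \eqref{r6} follows.
\end{proof}

\section{\bf Sharp trace theorem}\label{s:trace}

For an admissible field $F$ define
$$
\|F\|_Z=\|F\|_{L^2(\cC)}+\sup_{\|w\|_W\le1}\Big\|\int_{-\infty}^{\tau_*}F\,w\,d\tau\Big\|_{L^{2,1}(\SS)},
$$
where $w$ ranges over admissible scalar functions. In this section $b$ may be any positive multiplier such that
\begin{equation}\label{bass}
b\approx1,\qquad \|Db\|_{L^3_\tau L^p_\omega}\les1 .
\end{equation}
No bound on $\p b$ is assumed. This matters because $\spi$ does not control $Ln$.

\begin{theorem}[Sharp trace theorem]\label{trace}
Every admissible tensor $F$ satisfies
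$$
\|F\|_{L^\infty_\omega L^2_\tau}\les\|F\|_{H^1}+\|bDF\|_Z .
$$
\end{theorem}

The properties of $Z$ are collected in the next result. From now on $\cT$ and $\cI$ denote classical pseudodifferential operators on $\SS$ of orders $0$ and $-1$, independent of $\tau$.

\begin{proposition}\label{Z}
Let $F,P,w,f_1,f_2$ be admissible and let $\phi$ be a multiplier. Then
\begin{align}
\|F\|_Z&\les\|F\|_{L^2_\tau L^q_\omega}\qquad(q>2),\label{z1}\\
\|\phi w\|_W&\les\|\phi\|_M\|w\|_W,\qquad \|\phi F\|_Z\les\|\phi\|_M\|F\|_Z,\label{z2}\\
\|\cT F\|_Z&\les\|F\|_Z,\label{z3}\\
\|\p P\|_Z&\les\|P\|_{H^1},\label{z4}\\
\|bf_1\cJ_\lambda(f_2F)\|_Z&\les\|f_1\|_W\|f_2\|_W\|F\|_Z\qquad(0\le\lambda\le2).\label{z5}
\end{align}
\end{proposition}

Estimate \eqref{z4} is a Lorentz space version of the Euclidean bilinear estimate of Klainerman and Rodnianski \cite[Section 3]{KRs}, where the target space is $B^0_{2,1}$.

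We use the following classical facts. Write $\varrho=|\omega-\omega'|$ and
$$
\cK F(\omega)=\int_{\SS}\varrho^{-3/2}|F(\omega')|\,d\omega' .
$$
\begin{enumerate}
\item[(a)] $L^{2,1}(\SS)$ is a Banach space containing $L^q$ for $q>2$. One has $L^{4,2}\cdot L^{4,2}\subset L^{2,1}$ and $L^{4,2}\cdot L^2\subset L^{4/3,1}$. The operator $\cK$ is bounded from $L^2$ to $L^{4,2}$ and from $L^{4/3,1}$ to $L^{2,1}$; see \cite{ON}.
\item[(b)] $\|\Phi\|_{L^\infty}\les\|D\Phi\|_{L^{2,1}}+\|\Phi\|_{L^1}$; see \cite{St}.
\item[(c)] The kernel of $\cT$ is $O(\varrho^{-2})$ off the diagonal. $\cT$ is bounded on $L^q$ for $1<q<\infty$, and so on $L^{2,1}$ by interpolation. $\cI$ maps $L^2$ to $H^1$ and $L^{q_0}$ to $L^p$. The operator $\Lambda=(\frac14-\Delta_{g_0})^{1/2}$ is pseudodifferential of order one; see \cite{Ta}.
\end{enumerate}
The eigenvalues of $\Lambda$ are $l+\frac12$. Therefore $U_v=e^{-v\Lambda}$ has the Poisson kernel
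$$
U_v(\omega,\omega')=\frac{e^{-v/2}(1-e^{-2v})}{4\pi|e^{-v}\omega-\omega'|^3},
$$
which satisfies
\begin{equation}\label{pois}
U_v(\omega,\omega')\les\frac{v}{(v+\varrho)^3},\qquad |\p_vU_v(\omega,\omega')|\les\frac1{(v+\varrho)^3}.
\end{equation}
Integration by parts in $\tau$ also gives the trace inequality
\begin{equation}\label{half}
\|\Lambda^{1/2}P(\tau_*)\|_{L^2(\SS)}^2\le2\|\Lambda P\|_{L^2}\|\p P\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Z}]
We have $\|\int Fw\,d\tau\|_{L^q}\le\|F\|_{L^q_\omega L^2_\tau}\|w\|_{L^\infty_\omega L^2_\tau}$, so \eqref{z1} follows from Minkowski's inequality. For \eqref{z2}, note that
\begin{align*}
\|wD\phi\|_{L^2}&\le\|D\phi\|_{L^2_\omega L^\infty_\tau}\|w\|_{L^\infty_\omega L^2_\tau},\\
\|w\p\phi\|_{L^2}&\les\|\p\phi\|_{L^3+L^\infty}(\|w\|_{L^6}+\|w\|_{L^2}).
\end{align*}
This proves the first inequality. The second follows by using $\phi w$ as a test function.

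{\it Proof of \eqref{z3}.} Write
$$
\int w\,\cT F\,d\tau=\cT\int wF\,d\tau+\int[w,\cT]F\,d\tau .
$$
The first term is bounded by (c). For the second it suffices to show, at fixed $\tau$, that
\begin{equation}\label{comm}
\|[w,\cT]F\|_{L^{2,1}}\les\|Dw\|_{L^2(\SS)}\|F\|_{L^2(\SS)} .
\end{equation}
Compare $w(\omega)$ and $w(\omega')$ with the mean of $w$ over a disc of radius comparable to $\varrho$ that contains both points. The standard potential estimate bounds the first difference by the integral of $|\omega-\omega''|^{-1}|Dw(\omega'')|$ over the disc, and likewise the second. Hence
$$
|w(\omega)-w(\omega')|\les\varrho^{1/2}(G(\omega)+G(\omega')),\qquad G=\cK(Dw).
$$
The kernel of $[w,\cT]$ is that of $\cT$ multiplied by $w(\omega)-w(\omega')$. Thus
$$
|[w,\cT]F|\les G\,\cK F+\cK(GF),
$$
and \eqref{comm} follows from (a).

{\it Proof of \eqref{z4}.} Start from $\p P\,w=-\int_0^\infty\frac{d}{dv}(U_v\p P\;U_vw)\,dv$ and integrate by parts in $\tau$:
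\begin{align*}
\int\p P\,w\,d\tau={}&\int\!\!\int_0^\infty\big(U_v\p P\;U_v\Lambda w-U_v\Lambda P\;U_v\p w\big)\,dv\,d\tau\\
&+\int_0^\infty(\Lambda U_vP\;U_vw)\big|_{\tau=\tau_*}dv .
\end{align*}
By \eqref{pois}, $|U_vG|\les v^{-1/2}\cK G$ and $\int_0^\infty v^{-1/2}|U_vG|\,dv\les\cK G$ for every $G$. The double integral is therefore bounded pointwise by a multiple of
$$
\int\big(\cK(\p P)\,\cK(\Lambda w)+\cK(\Lambda P)\,\cK(\p w)\big)\,d\tau .
$$
For the boundary term use $\Lambda^{-1/2}=\pi^{-1/2}\int_0^\infty v'^{-1/2}U_{v'}\,dv'$. By \eqref{pois} and
$$
\int_0^\infty\frac{v'^{-1/2}\,dv'}{(v'+\varrho)^2}+\int_0^\infty\!\!\int_0^\infty\frac{v'^{-1/2}\,dv'\,dv}{(v+v'+\varrho)^3}\les\varrho^{-3/2},
$$
we get $\sup_v|U_vw|\les\cK(\Lambda^{1/2}w)$ and $\int_0^\infty|\Lambda U_vP|\,dv\les\cK(\Lambda^{1/2}P)$. Now (a) and \eqref{half} give
$$
\Big\|\int\p P\,w\,d\tau\Big\|_{L^{2,1}}\les\|P\|_{H^1}\|w\|_{H^1}.
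$$

{\it Proof of \eqref{z5}.} The bound for the $L^2$ norm follows from $\sup_\tau|\cJ_\lambda(f_2F)|\le\|f_2\|_{L^2_\tau}\|F\|_{L^2_\tau}$. For a test function $w$, Fubini's theorem gives
$$
\int w\,bf_1\cJ_\lambda(f_2F)\,d\tau=\int F\,\phi f_2\,d\tau,\qquad
\phi(\tau)=\int_\tau^{\tau_*}e^{-\lambda(\tau'-\tau)}\,bf_1w\,d\tau' .
$$
By \eqref{z2} it is enough to prove $\|\phi\|_M\les\|f_1\|_W\|w\|_W$. The bound for $\|\phi\|_{L^\infty}$ is the Cauchy--Schwarz inequality. Next, $\p\phi=\lambda\phi-bf_1w$ and $\|f_1w\|_{L^3}\le\|f_1\|_{L^6}\|w\|_{L^6}$. Finally,
$$
\|D\phi\|_{L^2_\omega L^\infty_\tau}\les\big(\|Db\|_{L^3}\|f_1\|_{L^6}+\|Df_1\|_{L^2}\big)\|w\|_{L^\infty_\omega L^2_\tau}+\|f_1\|_{L^\infty_\omega L^2_\tau}\|Dw\|_{L^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $\Phi=\int b|F|^2d\tau$, so that
$$
D\Phi=\int F\cdot(2bDF+Db\otimes F)\,d\tau .
$$
By \eqref{z1} and \eqref{bass}, $\|Db\otimes F\|_Z\les\|Db\otimes F\|_{L^2_\tau L^{q_1}_\omega}\les\|F\|_{L^6}$. Take the components of $F$ as test functions and apply (b):
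$$
\|F\|^2_{L^\infty_\omega L^2_\tau}\les\|\Phi\|_{L^\infty}\les\|F\|_W\big(\|bDF\|_Z+\|F\|_{H^1}\big).
$$
Young's inequality completes the proof.
\end{proof}

\section{\bf Error estimates}\label{s:err}

We assume the hypotheses of Theorem \ref{main} and (BA). Set
$$
X=\|u\|_W+\|bDu\|_Z+\|\sB\|_Z+\|\cJ\sB\|_{L^2_\tau L^p_\omega},\qquad \cE=\cQ+\Delta_0X .
$$
Our aim is to show $X\les\cE$. We write $\Err$ for any admissible field with $\|\Err\|_Z\les\Delta_0X$.

\subsection{Coefficients}

By \eqref{s6}, $|\zb|+s|\chibh|\les t|\spi|+t^{1/2}|u|$. So (BA) and \eqref{conv} give $\|t^{-\kappa}\Pi\|_{L^p}\les\Delta_0$. Since $\kappa>0$, H\"older's inequality in $\tau$ yields
\begin{equation}\label{Pi}
\|\Pi\|_{L^q_\tau L^p_\omega}\les\Delta_0\qquad(1\le q\le p).
\end{equation}
By \eqref{r3}, $|Db|\les\Pi$, so \eqref{bass} holds. Moreover $d\log s=\cJ_0(db)$, whence
\begin{equation}\label{ts}
\|d\log s\|_{L^2_\omega L^\infty_\tau}\les\Delta_0,\qquad \|t/s\|_M\les1,\qquad \|t^{1/2}\|_W+\|\theta\|_W\les1 .
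\end{equation}
From \eqref{r1} we get $|\p h|\les|u|$, and so $\|h\|_M\les\Delta_0$. Any smooth tensorial function of $h$ therefore has $M$ norm $O(1)$, and $O(\Delta_0)$ if it vanishes at $h=0$. Finally $\|\Pi u\|_{L^2_\tau L^{q_1}_\omega}\le\|\Pi\|_{L^3_\tau L^p_\omega}\|u\|_{L^6}$, so by \eqref{z1}
\begin{equation}\label{Piu}
\text{every admissible term of size }O(\Pi|u|)\text{ is of type }\Err .
\end{equation}

\begin{lemma}\label{hy}
The fields $bDy$ and $b\,u\otimes Dh$ are of type $\Err$. In addition,
\begin{align}
\|h\|_{L^\infty}+\|Dh\|_{L^2_\omega L^\infty_\tau}&\les X,\label{hest}\\
\|t^{-1/2}y\|_{L^\infty}+\|t^{-1/2}Dy\|_{L^2_\omega L^\infty_\tau}&\les X^2.\label{yest}
\end{align}
\end{lemma}

\begin{proof}
Let $F=\theta^{-1}D(b\theta u)=bDu+O(\Pi|u|)$. By \eqref{Piu}, $\|F\|_Z\les X$. Since $\alpha$ is traceless, \eqref{r2} gives
$$
y=-t^{1/2}\cJ_2\Big(\frac ts\,b\tr u^2\Big),\qquad Dy=-t^{1/2}\cJ_2\Big(\frac ts\tr\big(u(F+bDu)\big)\Big).
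$$
The Cauchy--Schwarz inequality in $\tau$ proves \eqref{yest}. Estimate \eqref{z5} with $f_1=t^{1/2}$ and $f_2=(t/s)u$ proves $\|bDy\|_Z\les\Delta_0X$.

Differentiating \eqref{r1} we find $Dh=\cJ_0(\theta G)$, where $G=2b\,Dh\cdot u+2gF$. By \eqref{z5} and \eqref{z2},
$$
\|b\,u\otimes Dh\|_Z\les\Delta_0\|G\|_Z,\qquad \|G\|_Z\les\Delta_0\|G\|_Z+X .
$$
Hence $\|G\|_Z\les X$, and $b\,u\otimes Dh=\Err$. Also $\|Dh\|_{L^2_\omega L^\infty_\tau}\les\|G\|_{L^2}$ and $|h|\les\|u\|_{L^\infty_\omega L^2_\tau}$, which is \eqref{hest}.
\end{proof}

\subsection{Hodge systems on the round sphere}

Consider $\dv_0$ on symmetric traceless tensors and $(\dv_0,-\curl_0)$ on 1-forms. On $\SS$ both are elliptic and injective \cite[Chapter 2]{CK}. Each therefore has a left inverse of order $-1$.

\begin{lemma}
Let $u'$ be the symmetric traceless part of $u$ with respect to $g_0$. Then
\begin{align}
b\dv_0u'&=-\sB+b\xi+\Err,\label{cod}\\
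bDu&=\cT(b\dv_0u')+\Err,\label{ell}\\
\sB&=\cL\,\cI\sR+\cT(\phi\sB)+\cI F_*,\label{bia}
\end{align}
where $\|\phi\|_M\les\Delta_0$, $|\p\phi|\les|u|$, and $F_*$ is an admissible pair of functions with $\|F_*\|_{L^{q_0}}\les\cE$.
\end{lemma}

\begin{proof}
Write $u=u'+\frac12yI+u''$. As $u$ is symmetric for $g$, its antisymmetric part $u''$ equals $\frac12g_0^{-1}(u^Th-hu)$. By \eqref{z2} and Lemma \ref{hy}, $bDu''=\Err$, and so $bDu=bDu'+\Err$. The connections of $g$ and $g_0$ differ by contractions of $g^{-1}\otimes Dh$. Hence $b\dv_g\hat u=b\dv_0u'+\Err$, and \eqref{cod} follows from \eqref{r5}, \eqref{Piu} and Lemma \ref{hy}. The left inverse of $\dv_0$ gives $D(bu')=\cT\dv_0(bu')$. With \eqref{Piu} and \eqref{z3} this proves \eqref{ell}.

Put $\phi=Jg^{-1}g_0-I$. Then $J\curl_g\sB=\curl_0\sB$ and $J\dv_g\sB=\dv_0(\sB+\phi\sB)$. Applying the left inverse of $(\dv_0,-\curl_0)$ to \eqref{r6} gives \eqref{bia}, with $-F_*$ the last term of \eqref{r6}. By H\"older's inequality, $\|F_*\|_{L^{q_0}}\les\|\Pi\|_{L^p}(\cQ+X)\les\cE$.
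\end{proof}

\subsection{Decomposition for $\beta$}

\begin{proposition}\label{dec}
There are admissible 1-forms $P$ and $E$ such that
$$
\sB=\p P+E,\qquad \|\Lambda P\|_{L^2}+\|E\|_Z+\|P-\cI\sR\|_{L^p}\les\cE .
$$
\end{proposition}

\begin{proof}
Let $F_0(\tau)=\int_0^\infty U_vF_*(\tau-v)\,dv$, so that $F_*=\p F_0+\Lambda F_0$. The kernel of $U_v$ has mass $e^{-v/2}$ and is bounded by $Ce^{-v/2}(1+v^{-2})$. Since $\frac1{q_0}-\frac1{q_1}=\frac13$,
$$
\|U_v\|_{L^{q_0}\to L^{q_0}}\le e^{-v/2},\qquad \|U_v\|_{L^{q_0}\to L^{q_1}}\les e^{-v/2}(1+v^{-2/3}).
$$
The last function belongs to $L^{p/(p-1)}(0,\infty)$ precisely because $p>3$. Young's inequality in $\tau$ then gives
$$
\|F_0\|_{L^2_\tau L^{q_1}_\omega}+\|F_0\|_{L^p_\tau L^{q_0}_\omega}\les\|F_*\|_{L^{q_0}}\les\cE .
$$
In view of \eqref{bia} we set
$$
P=\cI(\sR+F_0),\qquad E=\tfrac32\cI\sR+\cI\Lambda F_0+\cT(\phi\sB).
$$
The bounds for $\Lambda P$ and $P-\cI\sR$ follow from (c). The first two terms of $E$ are $O(\cE)$ in $L^2_\tau L^{q_1}_\omega$, because $\cI\Lambda$ has order zero, so \eqref{z1} applies to them. The third is of type $\Err$ by \eqref{z2} and \eqref{z3}.
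\end{proof}

\section{\bf Main estimates}\label{s:main}

\subsection{Estimate for $\xi$}

\begin{proposition}\label{xi}
For $2\le q\le p$,
$$
\|\cJ\sB\|_{L^q_\tau L^p_\omega}+\|\xi\|_{L^q_\tau L^p_\omega}\les\|\cI\sR\|_{L^q_\tau L^p_\omega}+\cE .
$$
In particular, for $q=2$ the left side is $O(\cE)$.
\end{proposition}

\begin{proof}
Let $\eta=\cJ\sB$. Since $\cL(\phi\eta)=\phi\sB+\p\phi\,\eta$, equations \eqref{bia} and \eqref{r4} give
$$
\eta=\cI\sR+\cT\big(\phi\eta-\cJ(\p\phi\,\eta)\big)+\cJ\cI F_*,\qquad \xi=-\eta+\cJ(b\,u\cdot\zb).
$$
For any $G$, the Cauchy--Schwarz and Minkowski inequalities yield
$$
\|\cJ(|u||G|)(\tau)\|_{L^p_\omega}^2\le\|u\|^2_{L^\infty_\omega L^2_\tau}\int_{-\infty}^\tau e^{-3(\tau-\tau')}\|G(\tau')\|^2_{L^p_\omega}\,d\tau' .
$$
Hence $\|\cJ(|u||G|)\|_{L^q_\tau L^p_\omega}\les\|u\|_W\|G\|_{L^2_\tau L^p_\omega}$. For $G=\eta$ and for $G=\zb$ the right side is $O(\Delta_0X)$, by (BA) and \eqref{Pi}. By (c) and Young's inequality, $\|\cJ\cI F_*\|_{L^q_\tau L^p_\omega}\les\cE$. The term $\cT(\phi\eta)$ is absorbed, since $|\phi|\les\Delta_0$. The last assertion follows from $\|\cI\sR\|_{L^2_\tau H^1_\omega}\les\cQ$.
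\end{proof}

\subsection{Estimate for $\beta$}

\begin{proposition}\label{beta}
$\|P\|_{H^1}+\|u\|_{H^1}+\|\sB\|_Z\les\cE$.
\end{proposition}

\begin{proof}
By \eqref{r2}, $\|u\|_{L^2}+\|\p u\|_{L^2}\les\|\sA\|_{L^2}+\|u\|_{L^4}^2\les\cE$. Let $Y=\|\p P\|_{L^2}$. From \eqref{cod}, \eqref{ell} and Propositions \ref{dec} and \ref{xi},
$$
\|\dv_0u'+b^{-1}\p P\|_{L^2}\les\cE,\qquad \|Du\|_{L^2}\les Y+\cE .
$$
It follows that
$$
Y^2\les\int_{\cC}b^{-1}|\p P|^2\les\Big|\int_{\cC}\p P\cdot\dv_0u'\Big|+\cE Y .
$$
Integrating by parts first in $\tau$ and then on the sphere,
$$
\int_{\cC}\p P\cdot\dv_0u'=\int_{\cC}DP\cdot\p u'+\int_{\{\tau=\tau_*\}}P\cdot\dv_0u' .
$$
The first term is $O(\cE^2)$. By \eqref{half}, the second is bounded by a multiple of
$$
\|P(\tau_*)\|_{H^{1/2}}\|u(\tau_*)\|_{H^{1/2}}\les(\cE Y)^{1/2}\big(\cE(Y+\cE)\big)^{1/2}.
$$
Thus $Y^2\les\cE Y+\cE^2$, that is, $Y\les\cE$. This bounds $P$ and $u$ in $H^1$. The bound for $\sB=\p P+E$ follows from \eqref{z4}.
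\end{proof}

\subsection{Estimates for $\chih$ and $\tr\chi$}

By \eqref{ell}, \eqref{cod}, \eqref{z3} and \eqref{z1},
$$
\|bDu\|_Z\les\|\sB\|_Z+\|\xi\|_{L^2_\tau L^p_\omega}+\Delta_0X\les\cE .
$$
Theorem \ref{trace} now gives $\|u\|_W\les\cE$. All four terms of $X$ have been bounded, so $X\les\cQ+\Delta_0X$. For small $\Delta_0$ we conclude that
\begin{equation}\label{final}
X+\cE\les\cQ .
\end{equation}
To return to the original variables, use $\chih=t^{3/2}s^{-2}\hat u$ and $V=t^{3/2}s^{-2}y$. These give
\begin{gather*}
\int|\chih|^2ds\les\int|u|^2d\tau,\qquad |V|\les t^{-1/2}|y|,\\
s|\sn V|_\gamma\les t^{-1/2}\big(|Dy|+|y||d\log s|\big),\\
t^{3/2}\big(|\sn\chih|_\gamma+|\sn_L\chih|_\gamma+r^{-1}|\chih|_\gamma\big)\les|Du|+|\sA|+\big(1+|Dh|+|d\log s|\big)|u| .
\end{gather*}
So \eqref{m1}, \eqref{m3} and \eqref{m4} follow from \eqref{final}, \eqref{conv}, \eqref{ts} and Lemma \ref{hy}.

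\subsection{Estimates for $\zeta$ and $|a-1|$}

Propositions \ref{dec} and \ref{beta} give $\|\cI\sR\|_{L^p}\les\|P\|_{H^1}+\cE\les\cQ$. Proposition \ref{xi} with $q=p$ then shows $\|\xi\|_{L^p}\les\cQ$. By \eqref{r3},
$$
t^{-\kappa}d\log s=\cJ_\kappa\big(t^{-\kappa}b(\theta\xi+\zb)\big),\qquad \zeta=d\log s+\theta\xi .
$$
Since $t^{-\kappa}\theta\les1$ and $|\zb|\les t|\spi|$, we obtain
\begin{equation}\label{zest}
\|t^{-\kappa}(\zeta,d\log s)\|_{L^p}\les\cQ+\cP .
\end{equation}
By \eqref{s6}, $|\p\log a|+|d\log a|\les|\zeta|+t|\spi|$. As $p>3$, Morrey's inequality bounds the oscillation of $\log a$ on $[\tau_*-j-1,\tau_*-j]\times\SS$ by $Ce^{-\kappa j}(\cQ+\cP)$. Since $\log a\to0$ as $\tau\to-\infty$, summing over $j\ge0$ proves \eqref{m2}.

\begin{proof}[Completion of the proof of Theorem \ref{main}]
When computed on $(-\infty,\tau_1]\times\SS$, the quantities in (BA) are continuous in $\tau_1$ and tend to zero as $\tau_1\to-\infty$. Suppose (BA) holds on such a set. Then \eqref{hest}, \eqref{final}, \eqref{zest} and \eqref{m2}, applied with $\tau_1$ in place of $\tau_*$, bound all these quantities by $C\varepsilon_0$. Choose $\varepsilon_0$ so that $C\varepsilon_0\le\Delta_0/2$. By continuity (BA) holds on all of $\cC$, and so do \eqref{m1}--\eqref{m4}.
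\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{s:cor}

Take $p=6$, and let $\cH'=\cH\cap\{t\le t_1\}$ be a part of the cone on which \eqref{hyp} holds. This is the case for small $t_1$. By Theorem \ref{main} we have $s\approx r\approx t$, $an\approx1$ and $g\approx g_0$ on $\cH'$. The Sobolev inequality on the corresponding half cylinder gives
$$
\|\spi\|_{L^6(\cH')}\approx\big\|t^{1/2}|\spi|\big\|_{L^6}\les\big\|t^{1/2}|\spi|\big\|_{H^1}\les\cN_1(\spi).
$$
By continuity in $t_1$, \eqref{hyp} and this inequality hold on all of $\cH$. In particular $\|\beta\|_{L^2(\cH)}\les\cQ$ and $\|\chih\|_{L^4(\cH)}\les\|u\|_{L^4}\les\cQ$.

The Codazzi equation of $\Sigma_t$ reads $\nabla_1k_{2A}-\nabla_2k_{1A}=\pm\bR(e_1,e_2,e_A,\bT)$. Here $\bT=\frac12(aL+a^{-1}\Lb)$. In vacuum, the 1-forms $\bR(e_1,e_2,\cdot,L)$ and $\bR(e_1,e_2,\cdot,\Lb)$ are rotations of $\beta$ and $\bb$. The second fundamental form of $S_t$ in $\Sigma_t$ is $a\chi+k$. Therefore, in the norms of $\gamma$,
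$$
|\bb|\les|\beta|+|\sn\spi|+\big(r^{-1}+|\chih|+|\spi|\big)|\spi| .
$$
Hence $\|\bb\|_{L^2(\cH)}\les\cQ+\cN_1(\spi)$. \qed

\section{\bf Sharpness}\label{s:ex}

\subsection{Reduction to a linear problem}

On $\mathbb R^3$ we use coordinates $(x^0,x)$ with $x=(x^1,x^2)$. Put $z=x^1+ix^2$ and $\delta=(\p_1+i\p_2)/\sqrt2$. For complex functions $\psi$ and $c$, and $0\le j\le3$, define
$$
\Psi_j[\psi,c]=\sum_{l=0}^j\binom jl c^l\,\p_0^{3-j+l}\bar\delta^{\,j-l}\psi,\qquad \cV[\psi]=\int|\p_0^2\psi(x^0,0)|^2dx^0 .
$$

\begin{proposition}\label{real}
Let $\psi\in C_c^\infty(\mathbb R^3;\mathbb C)$ and $\vartheta\in C_c^\infty(\mathbb R^3;\mathbb R)$ with $\p_0\vartheta>-1$, and let $c=-\bar\delta\vartheta/(1+\p_0\vartheta)$. For each small $\ell>0$ there is a time foliated cone in a vacuum spacetime, with $t_*=1$ and $n=1$ on $\cH$, such that as $\ell\to0$:
\begin{enumerate}
\item[(i)] the $L^2(\cH)$ norms of $\alpha,\beta,\rho,\sigma,\bb$ converge to universal multiples of the $L^2(\mathbb R^3)$ norms of $\Psi_0$, $\Psi_1$, $\mathrm{Re}\,\Psi_2$, $\mathrm{Im}\,\Psi_2$, $\Psi_3$ respectively, where $\Psi_j=\Psi_j[\psi,c]$;
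\item[(ii)] $\liminf\|V\|_{L^\infty}\ge2\cV[\psi]$, and $\inf a=\inf(1+\p_0\vartheta)^{-1}$;
\item[(iii)] $\cP\le\ell^{3/p-1}\big(C\|\nabla^2\vartheta\|_{L^p(\mathbb R^3)}+O(\ell^{1/2})\big)$, where $C$ depends only on $\sup|\nabla\vartheta|$ and $\inf(1+\p_0\vartheta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a translation in $x^0$, both supports lie in the interior of a box $\Omega=[-K,0]\times\{|x|\le K\}$. Set $x^0=(s-1)/\ell$, and let $x$ be a stereographic coordinate on $\SS$ in which $g_0=\ell^2(1+\ell^2|x|^2/4)^{-2}dx^2$. Let $H$ be the real symmetric traceless matrix with $H_{11}+iH_{12}=\p_0\psi$. With $\varepsilon=\ell^{1/2}$, prescribe on the level sets of $s$ the metrics
$$
\gamma=\Phi^2\,\ell^2(1+\ell^2|x|^2/4)^{-2}\,(e^{2\varepsilon H})_{AB}\,dx^Adx^B .
$$
Here $\Phi$ solves Raychaudhuri's equation $\p_s^2\Phi=-\frac12|\chih|^2\Phi$, with $\Phi=s$ for small $s$. The shear vanishes outside $\Omega$, and in $\Omega$
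$$
|\chih|^2=2\ell^{-1}\big(|\p_0^2\psi|^2+O(\varepsilon)\big).
$$
Hence $\Phi=s+O(\ell)$ in $\Omega$, and $\Phi=s$ at all other points with $s\le1$. Since $\tr\chi=2\p_s\Phi/\Phi$, we find $V\to-2\cV[\psi]$ at the point $s=1$, $x=0$.

Smooth data on a truncated cone that satisfy Raychaudhuri's equation and are Minkowskian near the vertex are induced by a smooth vacuum metric defined in a neighborhood of the cone. This follows from \cite{Luk} on the inner side and from \cite[Proposition 6.5]{CC} on both sides. On the cone define $t=s+\ell\vartheta$. Since $Lt=1+\p_0\vartheta>0$, the cone is noncharacteristic for the equation $\bg(\bd t,\bd t)=-1$. We may thus extend $t$ smoothly so that this equation holds to first order along $\cH$. Near the vertex, where the interior of the cone is flat, we use the time of normal coordinates. After shrinking the neighborhood, $t$ is a time function. On $\cH$ we have $n=1$, $\bd n=0$, $\bd_{\bT}\bT=0$ and $a^{-1}=Lt$. This proves (ii).

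Now pass to the metric $\ell^{-2}\bg$, and regard $\ell$ and $\varepsilon$ as independent parameters. The Ricci coefficients of the $s$-foliation and the components $\alpha,\beta,\rho,\sigma,\bb$ are obtained from $\gamma$ by solving the structure and Bianchi equations in turn as ordinary differential equations along the generators. They take their Minkowskian values outside $\Omega$. On $\Omega$ they depend smoothly on $(\ell,\varepsilon)$ near $(0,0)$. The curvature vanishes when $\varepsilon=0$, and $(\ell,\varepsilon)=(0,0)$ corresponds to a null plane in Minkowski space.

Linearize in $\varepsilon$ at this plane, and consider the Newman--Penrose scalars $\Psi^{(0)},\dots,\Psi^{(3)}$ of the tetrad with $l=\p_0$ and $m=\delta$; see \cite{NP}. By \eqref{s1}, $\Psi^{(0)}=\pm\varepsilon\p_0^3\psi$. The Bianchi equations read $\p_0\Psi^{(j+1)}=\bar\delta\Psi^{(j)}$, so $\Psi^{(j)}=\pm\varepsilon\p_0^{3-j}\bar\delta^j\psi$ with a common sign. The leaves of the $t$-foliation are tangent to $\bar m+cl$. The corresponding null rotation replaces $\Psi^{(j)}$ by $\sum_\nu\binom j\nu c^\nu\Psi^{(j-\nu)}$. In the original scale, and with $\varepsilon=\ell^{1/2}$, the scalars of the $t$-foliation are therefore
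$$
\pm\ell^{-3/2}\big(\Psi_j[\psi,c]+O(\ell^{1/2})\big)
$$
on $\Omega$, and zero elsewhere. Up to fixed normalizations they represent $\alpha$, $\beta$, $\rho\pm i\sigma$ and $\bb$. The measure on $\Omega$ is $\ell^3(1+O(\ell))\,dx^0dx$, and (i) follows.

Since $\bd_{\bT}\bT=0$, the tensor $k$ is determined by derivatives of $\bT$ tangent to $\cH$. It is thus determined by the Ricci coefficients of the $s$-foliation and two derivatives of $t|_{\cH}$. It vanishes outside $\Omega$, and in the rescaled metric it is smooth in $(\ell,\varepsilon)$. On the null plane, $\bT$ is a smooth function of $\nabla\vartheta$, so that $|k|\le C|\nabla^2\vartheta|$ there. Undoing the rescaling gives (iii).
\end{proof}

The functions $\Psi_j$ are linear in $\psi$, while $\cV$ is quadratic. To prove parts (i) and (iii) of Theorem \ref{sharp}, it therefore suffices to make the relevant norms of the $\Psi_j$ arbitrarily small while $\cV[\psi]$ stays bounded below. One then multiplies $\psi$ by a large constant and takes $\ell$ small. By Proposition \ref{real}(iii), $\cP\to0$ as $\ell\to0$ whenever $p<3$, and also for $p<6$ when $\vartheta=0$.

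\subsection{Proof of Theorem \ref{sharp}(i)}

{\bf Step 1.} We first allow $c$ to be an arbitrary function, and use the complex phase of a Gaussian beam. For large $\lambda$ let
$$
w=x^0+i(1+\lambda|x|^2),\qquad \psi_0=w^{-10},\qquad c_0=-\bar\delta w=-\sqrt2\,i\lambda\bar z .
$$
Since $\bar\delta c_0=\p_0c_0=0$, we have $\p_0^{3-j}\bar\delta^j\psi_0=(-c_0)^j\p_0^3\psi_0$. Hence
$$
\Psi_j[\psi_0,c_0]=0\quad(j=1,2,3),\qquad \|\Psi_0[\psi_0,c_0]\|^2_{L^2}=C\lambda^{-1},
$$
whereas $\cV[\psi_0]$ is positive and independent of $\lambda$.

Fix $\lambda$, and let $\psi$ be $\psi_0$ multiplied by a smooth cutoff to a large ball. The products of $(1+|c_0|)^3$ with the derivatives of $\psi_0$ of order at most three are square integrable. So, as the ball grows, $\Psi_j[\psi,c_0]\to\Psi_j[\psi_0,c_0]$ in $L^2$ and $\cV[\psi]\to\cV[\psi_0]$. We fix such a $\psi$.

{\bf Step 2.} The plane field described by $c_0$ is not integrable. We approximate it by foliations, using a laminate of the kind familiar from the calculus of variations. Write $c_0=(f_1-if_2)/\sqrt2$ with $f=(f_1,f_2)$ real. For small $\epsilon$, cover the support of $\psi$ by cubes $Q$ from a grid of side $\epsilon$, and let $f_Q$ and $c_Q$ be the values of $f$ and $c_0$ at the centers. Choose $\eta_Q\in C_c^\infty(Q)$ with $0\le\eta_Q\le1$, equal to $1$ outside a fraction $\epsilon$ of $Q$. Choose a smooth 1-periodic function $\varphi$ with $\varphi'\ge-\frac12$, and with equality outside a fraction $\epsilon$ of each period. Set
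$$
\vartheta=\mu^{-1}\sum_Q\eta_Q\,\varphi\big(\mu(x^0+f_Q\cdot x)\big).
$$
For $\mu$ large in terms of $\epsilon$, we have on $Q$
$$
1+\p_0\vartheta=1+\eta_Q\varphi'+O(\mu^{-1})\ge\tfrac14,\qquad c=\frac{-\eta_Q\varphi'}{1+\eta_Q\varphi'}\,c_Q+O(\mu^{-1}).
$$
The fraction has modulus at most $1$, and it equals $1$ outside a proportion $O(\epsilon)$ of $Q$. Letting $\epsilon\to0$, we obtain functions $\vartheta$ for which $c\to c_0$ boundedly and in measure on the support of $\psi$. Then $\Psi_j[\psi,c]\to\Psi_j[\psi,c_0]$ in $L^2$ for every $j$. As $\lambda$ was arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{sharp}(ii) and (iii)}

Let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi_\lambda(v)=\varphi(\lambda^{-1}\log(1/v))$. For $1\le j\le3$ and $\lambda\ge1$, the derivative $\varphi_\lambda^{(j)}$ is supported in $[e^{-2\lambda},e^{-\lambda}]$ and is $O(\lambda^{-1}v^{-j})$.

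For (ii), take $\psi=0$, with Minkowski space as the spacetime, and $\vartheta=3x^0\varphi_\lambda(|(x^0,x)|)$. For large $\lambda$,
$$
|\nabla\vartheta|\les1,\qquad \p_0\vartheta\ge-\tfrac12,\qquad \p_0\vartheta(0)=3,\qquad \|\nabla^2\vartheta\|^3_{L^3}\les\lambda^{-2}.
$$
Proposition \ref{real} gives the claim.

For (iii), take $\vartheta=0$, so that $\Psi_j=\p_0^{3-j}\bar\delta^j\psi$. Fix a nonzero real $f\in C_c^\infty(\mathbb R)$. To omit $\alpha$, let
$$
\psi=\mu^{-2}e^{i\mu x^0}f(x^0)\varphi_\lambda(|x|).
$$
As $\mu\to\infty$, we have $\cV[\psi]\to\|f\|_{L^2}^2$ and $\Psi_2,\Psi_3\to0$ in $L^2$, while $\limsup\|\Psi_1\|_{L^2}^2\les\lambda^{-1}$.

To omit $\rho$, let
$$
\psi=f(x^0)\,\delta^2G,\qquad G=\mathrm{Re}(z^2)\,\varphi_\lambda(|x|).
$$
Then $\Psi_2=\frac14f'\Delta^2G$ is real. Since $\delta^2G(0)=2$, we have $\cV[\psi]=4\|f''\|^2_{L^2}$. Moreover
$$
\|\Psi_0\|_{L^2}^2+\|\Psi_1\|_{L^2}^2\les\|\nabla^2G\|^2_{H^1(\mathbb R^2)}\les\lambda^{-1}.
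$$
To omit $\sigma$, replace this $\psi$ by $i\psi$. \qed

\end{document}
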